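\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sh}{\mathscr{S}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Zh}{\widehat{Z}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[]{Functional equations and local factors for a Godement--Jacquet type integral}
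\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frahm and Kaplan represented the quotient of the symmetric and exterior square $L$-functions of $\GL_k$ by an integral of a matrix coefficient against two metaplectic Shalika functions. We prove a global functional equation for this integral and for a twisted version of it. We also prove a local functional equation over every local field of characteristic zero, whose constant is an explicit multiple of the quotient of the two Artin $\gamma$-factors. For every irreducible generic representation, the greatest common divisor of the local integrals is the symmetric square $L$-factor; this can fail without genericity. As a consequence, the co-period formula of Frahm and Kaplan holds without its Archimedean assumption.
\end{abstract}
\maketitle

\section*{Introduction}

Fix a number field with ad\`ele ring $\A$, and a unitary cuspidal representation $\pi$ of $\GL_k(\A)$. The theory of Godement and Jacquet \cite{GJ} shows what one may ask of an integral representation. The integral is Eulerian, it has a global functional equation which factors into local ones, and at each place the greatest common divisor of the local integrals is the $L$-factor.

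Frahm and Kaplan \cite{FK} found an integral of the same shape, in which the Schwartz function is replaced by a product of Fourier coefficients of two exceptional automorphic forms \cite{KP} on the double cover of $\GL_{2k}$. Their main theorem says that this integral is meromorphic and represents $L^S(2s,\pi,\Sym^2)/L^S(2s+1,\pi,\wedge^2)$. They note that no global functional equation seems to follow, ask for a local $\gamma$-factor tied to a global identity \cite[Remark~5.2]{FK}, and leave the origin of the denominator open. Their application to co-periods needs an assumption at the Archimedean places. We know of no later treatment of these questions, and we answer them here in characteristic zero.

We allow a twist by a unitary Hecke character $\chi$. Let $\Theta_\chi$ be the twisted exceptional representation of Takeda \cite{Ta}. For $\varphi\in\Theta_\chi$, $\varphi'\in\Theta_1$ and a matrix coefficient $f$ of $\pi$, put
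\[
Z(f,\varphi,\varphi',s)=\int_{\GL_k(\A)}f(g)\,\big(\varphi^{U,\psi}\,\overline{\varphi'^{\,U,\psi}}\big)(\diag(g,I_k))\,|\det g|^{s-k/2}\,dg,
\]
where $\varphi^{U,\psi}$ is the Fourier coefficient for the Shalika character. The integral of \cite{FK} is the case $\chi=1$. Write $\pi_s=\pi|\det|^s$ and $\pi^*=\chi^{-1}\pi^\vee$. Letting $f$ vary, and translating $\varphi$ and $\varphi'$ simultaneously, one assembles these integrals into a section $Z_{\pi_s}$ of the induced representation $\pi^\vee_{-s}\times\chi\pi_s$ of $\GL_{2k}(\A)$. Let $\M(s)$ be the standard intertwining operator on that representation. At the cost of a vertical shift in $s$, assume that $\chi$ and the central character $\omega_\pi$ are trivial on $\R_{>0}\subset\A^*$.

\begin{theorem}[see Theorem~\ref{thm:global}]\label{thm:A}
The integral represents
\[
\frac{L^S(2s,\pi,\Sym^2\otimes\chi)}{L^S(2s+1,\pi,\wedge^2\otimes\chi)},
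\]
is meromorphic, and satisfies $Z_{\pi^*_{-s}}=\M(s)Z_{\pi_s}$. In $\Re s\geq0$ it is holomorphic apart from at most simple poles at $0$ and $1/2$.
\end{theorem}

The proof starts from the unfolding of a truncated Eisenstein series in \cite[\S~6]{FK}, which was used there to compute a residue. Taken at every $s$, it exhibits the integral as a regularized co-period. This way of reaching a functional equation goes back to Zagier \cite{Za} and to Jacquet, Lapid and Rogawski \cite{JLR}; see \cite{CFS} for regularized co-periods on $\GL_2$.

The local integrals give sections in the same way. Their functional equation involves the $\gamma$-factor of the quotient which the integral represents.

\begin{theorem}[see Theorem~\ref{thm:localFE}]\label{thm:B}
Let $\pi$ be any irreducible representation of $\GL_k$ over a local field of characteristic zero. Then, with Artin $\gamma$-factors,
\[
Z_{\pi^*_{-s}}=\omega_\pi(-16)\,\chi(4)^k\,|16|^{ks}\,
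\frac{\gamma(2s,\pi,\Sym^2\otimes\chi,\psi)}{\gamma(2s+1,\pi,\wedge^2\otimes\chi,\psi)}\,\M(s)Z_{\pi_s}.
\]
\end{theorem}

The main tool is a factorization (Proposition~\ref{prop:mult}): the integral for $\pi_1\times\pi_2$ is obtained from those for $\pi_1$ and $\pi_2$ by a standard intertwining operator of the linear group $\GL_{2k}$. This accounts for the exterior square, which is the denominator of a Gindikin--Karpelevich factor. It also gives the Archimedean continuation without asymptotic expansions. The factorization comes from root exchange and the Plancherel formula, as in the work of Lapid and Mao on Speh representations \cite{LM}; see also \cite{CFGK,It}. Supercuspidal representations are then treated by globalization, as is done for periods attached to symmetric pairs in \cite{FLO,Ma,MOY}.

\begin{theorem}[see Theorem~\ref{thm:gcd} and Proposition~\ref{prop:example}]\label{thm:C}
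For $\pi$ as in Theorem~\ref{thm:B}, the local integrals divided by $L(2s,\pi,\Sym^2\otimes\chi)$ are entire. If $\pi$ is generic, these quotients have no common zero. For $\chi=1$ and the trivial representation of a $p$-adic $\GL_2$, they have a common zero.
\end{theorem}

No temperedness or unitarity is assumed. The closest earlier results concern a different integral, that of Bump and Ginzburg \cite{BG} and Takeda \cite{Ta}, whose $p$-adic $L$-factors were studied by Yamana \cite{Ya}; see also Kaplan \cite{Ka} for the related problem of distinction. To exclude common zeros we pass from $\pi$ to $\pi\times\pi$, and then by the functional equation to the generic constituent of $\pi^*\times\pi$. That constituent is self-dual up to the twist, and for it the question is decided by the sign in Theorem~\ref{thm:B}.

Kaplan and Yamana \cite{KY} studied the co-period of the residue of the Eisenstein series. Theorem~\ref{thm:C} makes the formula of \cite{FK} for this co-period unconditional (Corollary~\ref{cor:coperiod}). We do not treat function fields, and we do not determine the greatest common divisor for non-generic representations.

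Section~\ref{sec:prelim} collects facts about the linear groups, and \S~\ref{sec:theta} those about exceptional representations. The factorization is proved in \S~\ref{sec:integral}, the functional equations in \S~\ref{sec:FE}, and Theorem~\ref{thm:C} in \S~\ref{sec:gcd}. The co-period is the subject of \S~\ref{sec:coperiod}. References to \cite{FK} follow the numbering of its arXiv version of March 2016.

\section{Preliminaries}\label{sec:prelim}

\subsection{Groups and representations}
Unless stated otherwise, $F$ is a local field of characteristic zero, $\psi$ is a nontrivial character of $F$, and $\chi$ is a unitary character of $F^*$. In the $p$-adic case $\varpi$ is a uniformizer and $q=|\varpi|^{-1}$. Put $G_n=\GL_n(F)$, with the usual subgroups $B_n=T_nN_n$ and $K_n$. Let $P_{a,b}=M_{a,b}U_{a,b}$ be the standard parabolic subgroup of type $(a,b)$. In $G_{2k}$ write $Q=P_{k,k}$, $U=U_{k,k}$ and
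\[
u(x)=\begin{pmatrix}I_k&x\\&I_k\end{pmatrix},\qquad d(g)=\diag(g,I_k),\qquad g^\triangle=\diag(g,g).
\]
Unipotent groups carry products of $\psi$-self-dual measures.

Representations are smooth. Over Archimedean fields they are Fr\'echet of moderate growth, subrepresentations are closed, maps are continuous, and tensor products are completed. The symbol $\times$ denotes normalized induction. The twists $\pi_s$ and $\chi\pi$ act on the space of $\pi$, and $\pi^*$ acts on that of $\pi^\vee$. Note that $(\pi_s)^*=\pi^*_{-s}$.

The letter $\tau$ always denotes an irreducible essentially square-integrable representation, and $e(\tau)\in\R$ is defined by requiring $\tau_{-e(\tau)}$ to be unitary. We call $\tau$ \emph{cuspidal} if it is a character of $G_1$ or is supercuspidal. A product $\tau_1\times\dots\times\tau_r$ is of \emph{Whittaker type}.

An object attached to $\pi_1\times\dots\times\pi_r$ is always viewed as a function of the twists $(\pi_i)_{s_i}$, induced representations being realized on $K_n$. Identities are identities of meromorphic functions, and ``at $\pi$'' means at $s_1=\dots=s_r=0$. A family of operators is holomorphic if it is so on each vector. By the Banach--Steinhaus theorem such families are locally equicontinuous, so they can be composed, tensored and induced. In one variable, ``order'' means order of vanishing, which is negative at a pole.

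\subsection{Whittaker functionals}\label{ss:whittaker}
We use the following standard facts \cite{Ze,SV,Wa,JS83,Ja}. Let $\pi=\tau_1\times\dots\times\tau_r$.
\begin{enumerate}[leftmargin=*]
\item The constituents of $\pi$ do not depend on the order of the factors, and exactly one of them is generic. The Jacquet integral defines a Whittaker functional $\lambda$ on $\pi$ which is entire and nowhere zero. We form it with permutation matrices.
\item $\pi$ is irreducible if and only if all $\tau_i\times\tau_j$ are, and $\tau\times\tau$ is irreducible. Every irreducible generic representation is of Whittaker type, with factors unique up to order.
\item If $e(\tau_1)\geq\dots\geq e(\tau_r)$, then $\lambda$ is nonzero on every nonzero subrepresentation. Every irreducible representation is the Langlands quotient of such a product, and every $\tau$ is the generic constituent of a product of cuspidal representations.
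\end{enumerate}
The leading Laurent coefficient of a family of equivariant maps is equivariant. Hence:

\begin{claim}\label{claim:order}
Let $T$ be a meromorphic one-parameter family of equivariant maps into twists of $\tau_1\times\tau_2$. If $e(\tau_1)\geq e(\tau_2)$, or if $\tau_1\times\tau_2$ is irreducible, then $T$ and $\lambda\circ T$ have the same order at $\tau_1\times\tau_2$.
\end{claim}

\subsection{Local factors}\label{ss:factors}
Let $L_+(z,\pi)$, $\gamma_+(z,\pi)$ be the Artin factors for $\Sym^2\otimes\chi$, and $L_-$, $\gamma_-$ those for $\wedge^2\otimes\chi$. Thus $\gamma_\pm(z,\pi)$ is $L_\pm(1-z,\pi^*)/L_\pm(z,\pi)$ times an exponential, and $L_\pm(0,\pi_s)=L_\pm(2s,\pi)$. To a representation of Whittaker type we attach the sum of the parameters of its factors, so that
\begin{equation}\label{eq:Lmult}
L_\pm(z,\pi_1\times\pi_2)=L_\pm(z,\pi_1)L_\pm(z,\pi_2)L(z,\chi\pi_1\times\pi_2),
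\end{equation}
the last factor being of Rankin--Selberg type, and likewise for $\gamma_\pm$. The $\gamma$-factors agree with those of the Langlands--Shahidi method \cite{Sh85,CST,She}. By multiplicativity \cite{Sh90}, a representation of Whittaker type and its generic constituent have the same $\gamma$-factors.

For unitary $\tau,\tau'$, the factor $L(z,\tau\times\tau')$ is holomorphic in $\Re z>0$. It has a pole at $0$ only if $\tau'\cong\tau^\vee$, and this pole is simple. In the supercuspidal case all its poles are imaginary. Finally, $L(z,\chi\tau\times\tau)=L_+(z,\tau)L_-(z,\tau)$.

\subsection{Intertwining operators}
For representations $\sigma,\sigma'$ of $G_a,G_b$, define $\M_{\sigma,\sigma'}:\sigma\times\sigma'\to\sigma'\times\sigma$ by continuation of
\[
\M_{\sigma,\sigma'}f(g)=\int_{U_{b,a}}f\left(\begin{pmatrix}&I_a\\I_b&\end{pmatrix}ug\right)du,
\]
followed by the exchange of the two tensor factors. For $\sigma,\sigma'$ of Whittaker type put
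\[
R_{\sigma,\sigma'}=\omega_{\sigma'}(-1)^a\,\gamma(0,\sigma\times\sigma'^\vee,\psi)\,\M_{\sigma,\sigma'}.
\]
By Shahidi \cite{Sh84,Sh85},
\begin{equation}\label{eq:R}
\lambda\circ R_{\sigma,\sigma'}=\lambda,\qquad R_{\sigma',\sigma}R_{\sigma,\sigma'}=1.
\end{equation}
When $\sigma$ or $\sigma'$ is a product, $\M$ and $R$ factor in the usual way.

\begin{lemma}\label{lem:cutoff}
Let $\sigma$ be an irreducible representation of the Levi factor of a parabolic subgroup $P$ of $G_n$. Let $T\neq0$ be an equivariant map defined on $\Ind_P^{G_n}\sigma$, and let $0\ne f\in\Ind_P^{G_n}\sigma$. Then $T(\alpha f)\neq0$ for some smooth function $\alpha$ on $P\backslash G_n$.
\end{lemma}
\begin{proof}
Some $0\neq f'\in\Ind_P^{G_n}\sigma^\vee$ annihilates $\ker T$, and so do its translates. If every $\alpha f$ lies in $\ker T$, then $\langle f(x),f'(xg)\rangle=0$ for all $x$ and $g$. The values of $f'$ span a dense subspace of $\sigma^\vee$, so $f=0$.
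\end{proof}

In the next lemma, holomorphy is proved as in \cite{CS}, and the induction is a form of the nonvanishing argument of \cite{KKKO,LMi}.

\begin{lemma}\label{lem:M}
For $\sigma=\tau_1\times\dots\times\tau_r$, the operator $\M^\circ_{\sigma,\tau}=L(0,\sigma\times\tau^\vee)^{-1}\M_{\sigma,\tau}$ is entire and nowhere zero.
\end{lemma}
\begin{proof}
Let $r=1$. If $e(\tau_1)>e(\tau)$, the integral converges and is nonzero, and the $L$-factor is finite. Otherwise $L(1,\tau_1^\vee\times\tau)$ is finite, so $\lambda\circ\M^\circ$ has order zero by \eqref{eq:R}, and Claim~\ref{claim:order} applies.

In general write $\sigma=\tau_1\times\sigma'$, with $\tau_1,\tau$ representations of $G_a,G_b$. Then
$\M^\circ_{\sigma,\tau}=(\M^\circ_{\tau_1,\tau}\times1)(1\times\M^\circ_{\sigma',\tau})$
is entire. By induction, the image of $1\times\M^\circ_{\sigma',\tau}$ contains some $f$ with $f(1)\neq0$. Restrict $f$ to $G_{a+b}$, remove the modulus character, and apply a suitable functional on $\sigma'$. This gives $0\neq f_0\in\tau_1\times\tau$. The image is a module over the smooth functions on $P_{a,n-a}\backslash G_n$, in which $P_{a,b}\backslash G_{a+b}$ is a closed submanifold. So every $\alpha f_0$ arises in the same way, and Lemma~\ref{lem:cutoff} finishes the proof.
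\end{proof}

\section{Shalika functions of exceptional representations}\label{sec:theta}

\subsection{Exceptional representations}
Let $\widetilde G_n$ be the double cover of \cite{KP}. Unipotent subgroups lift canonically, compatibly with conjugation. The two blocks of $\widetilde M_{a,b}$ are $\widetilde G_a$ and $\widetilde G_b$, with commutator the Hilbert symbol $(\det g_1,\det g_2)_2$ \cite{BLS}. For even $n$, the commutator of $cI_n$ and $g$ is $(c,\det g)_2$. We fix lifts of the permutation matrices that occur. They affect only signs, which cancel in all the products we use.

Let $\W_1=\W_1(\chi)$ be the $\psi$-Whittaker model of the Weil representation of $\widetilde G_2$ attached to $\chi$ \cite{GPS}. If $r_\psi$ is the Weil representation of $\widetilde{\SL}_2$ for the form $x^2$, each $W\in\W_1$ satisfies
\begin{equation}\label{eq:weil}
W(h)=r_\psi(h)\vartheta(1)\quad(h\in\widetilde{\SL}_2),\qquad W(\tilde cg)=\chi(c)\kappa(\tilde c)W(g).
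\end{equation}
Here $\vartheta$ is a Schwartz function of parity $\chi(-1)$ depending continuously on $W$, the element $\tilde c$ lies over $cI_2$, and $\kappa$ is a unitary character independent of $\chi$.

Let $A_c$ be multiplication of functions by $(c,\det g)_2$. It preserves $\W_1$, on which it is proportional to translation by $\tilde c$. For genuine functions on two blocks put $(W_1\boxtimes W_2)(g_1g_2)=W_1(g_1)W_2(g_2)$. Right translation by an element $h_1$ of the first block, or $h_2$ of the second, acts on such products as
\begin{equation}\label{eq:klein}
h_1\otimes A_{\det h_1},\qquad\text{respectively}\qquad 1\otimes h_2.
\end{equation}
Let $P_k$ be the parabolic subgroup of $G_{2k}$ of type $(2,\dots,2)$. Then $\W_1^{\boxtimes k}$ is the Whittaker model of Takeda's Weil representation $\Pi_\chi$ of the cover of its Levi factor. We realize $\Ind(\delta_{P_k}^{-1/4}\W_1^{\boxtimes k})$ on scalar functions, by evaluating at the identity. It has a unique irreducible subrepresentation $\W_k=\W_k(\chi)$, the exceptional representation (\cite{KP}, \cite[\S~2]{Ta}; this is the dual form of the Langlands quotient theorem). Its elements satisfy
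\begin{equation}\label{eq:semi}
W(ng)=\psi(n_{12}+n_{34}+\dots+n_{2k-1,2k})W(g),\qquad n\in N_{2k}.
\end{equation}
On $\W_k$, too, $A_c$ is proportional to translation by a lift of $cI_{2k}$.

Replacing $\chi$ by $\chi\mu^2$ multiplies $\W_k$ by $\mu\circ\det$. Consequently each statement below for $(\pi,\chi)$ is equivalent to that for $(\mu^{-1}\pi,\chi\mu^2)$.

\begin{lemma}\label{lem:periodicity}
Let $k=k_1+k_2$ and $P=P_{2k_1,2k_2}$. Restriction of $\delta_P^{-1/4}W$ to $\widetilde M_{2k_1,2k_2}$ maps $\W_k$ to $\W_{k_1}\boxtimes\W_{k_2}$, with dense image.
\end{lemma}
\begin{proof}
By induction in stages, $\Ind(\delta_P^{-1/4}\W_{k_1}\boxtimes\W_{k_2})$ is a nonzero subrepresentation of $\Ind(\delta_{P_k}^{-1/4}\W_1^{\boxtimes k})$, so it contains $\W_k$. The image of the restriction is nonzero and stable under the operators \eqref{eq:klein}, hence under $1\otimes A_c$, hence under both blocks acting separately. It is therefore dense.
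\end{proof}

Let $\Omega_k$ be the space of coinvariants of $\W_k(\chi)\otimes\overline{\W_k(1)}$ under the finite group of operators $A_c\otimes A_c$. It is a representation of the linear group $G_{2k}$. The twist in \eqref{eq:klein} disappears on coinvariants, so Lemma~\ref{lem:periodicity} gives an equivariant map
\[
\jj:\Omega_k\longrightarrow\Omega_{k_1}\times\Omega_{k_2}
\]
such that $\xi\mapsto\jj\xi(1)$ has dense image. We also write $\jj$ for its iterates.

\subsection{Local Shalika functions}
Let $w_k$ be the permutation matrix sending the basis vectors $e_i,e_{k+i}$ to $e_{2i-1},e_{2i}$. Let $V_k$ be the group of $u(x)$ with $x$ strictly lower triangular.

\begin{claim}\label{claim:schwartz}
For $W\in\W_k$, the function $h_W(x)=W(w_ku(x))$ is a Schwartz function on $V_k$. For unramified data it is supported on integral $x$.
\end{claim}
\begin{proof}
The group $V_k$ acts on $h_W$ by translations. For $i<j$, by \eqref{eq:semi}, translating $W$ by $d(I_k+tE_{ij})$ replaces $h_W(x)$ by
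\[
\psi(-tx_{ji})\,h_W\Big(x-t\sum_{l<i}x_{jl}E_{il}\Big).
\]
In the $p$-adic case, smoothness and induction on $i$ show that $x_{ji}$ is bounded on the support, and integral for unramified data. In the Archimedean case, differentiation in $t$ and induction on $i$ show that the space of functions $h_W$ is stable under multiplication by $x_{ji}$. It is also stable under differentiation, and all its elements are bounded by multiples of one fixed polynomial, by moderate growth.
\end{proof}

Define
\[
\Sh_W(g)=\int_{V_k}W(w_kvg)\,dv.
\]
By \eqref{eq:semi}, $\Sh_W(u(x)g)=\psi(\tr x)\Sh_W(g)$.

Let $k=k_1+k_2$. Divide matrices into blocks of sizes $k_1,k_2,k_1,k_2$, and let $n_{ab}(y)$ be the elementary block matrix with $y$ in position $(a,b)$. Put
\[
w'=\diag\left(I_{k_1},\begin{pmatrix}&I_{k_1}\\I_{k_2}&\end{pmatrix},I_{k_2}\right),\quad
\Sh^\flat_W(g)=\int_{V_{k_1}\times V_{k_2}}W(\diag(w_{k_1}v_1,w_{k_2}v_2)g)\,dv_1dv_2 .
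\]
Since $w_k=\diag(w_{k_1},w_{k_2})w'$, we have $\Sh_W(g)=\int\Sh_W^\flat(w'n_{23}(v)g)\,dv$. Conjugation by $w'$ takes $n_{12}(y)$ and $n_{34}(y)$ into $U_{2k_1,2k_2}$. Commuting these matrices past $n_{23}(v)$ produces $n_{13}(-yv)$ and $n_{24}(vy)$ respectively. Thus
\begin{equation}\label{eq:fourier}
\Sh_W(n_{12}(y)g)=\int\psi(-\tr yv)\,\Sh^\flat_W(w'n_{23}(v)g)\,dv,
\end{equation}
and for $m=\diag(m_1,I_{k_1},m_2,I_{k_2})$,
\begin{equation}\label{eq:multiplier}
\Sh^\flat_W(mw'n_{23}(v)n_{34}(y)n_{24}(z))=\psi(\tr m_2(vy+z))\,\Sh^\flat_W(mw'n_{23}(v)).
\end{equation}
By \eqref{eq:fourier}, Lemma~\ref{lem:periodicity} and induction on $k$, the functional $W\mapsto\Sh_W(1)$ is nonzero.

\begin{remark}\label{rem:psi}
Let $a\in F^{*2}$. Left translation by $\diag(a,1,\dots,a,1)$ takes the model $\W_k$ for $\psi$ to that for $\psi(a\,\cdot)$. It replaces $\Sh_W(g)$ by a constant multiple of $\Sh_W(d(aI_k)g)$.
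\end{remark}

\subsection{Fourier coefficients}\label{ss:fourier}
Let $F$ be a number field for the moment, with $\chi$ trivial on $\R_{>0}$. For a $K$-finite $\varphi\in\Theta_\chi$ and $X\in F_{k\times k}$, let $\varphi^X$ be the Fourier coefficient along $U$ for the character $\psi(\tr Xx)$. So $\varphi^{I_k}=\varphi^{U,\psi}$. We need four facts.
\begin{enumerate}[label=(G\arabic*),leftmargin=*]
\item\label{G1} The Fourier coefficient along $N_{2k}$ for the character \eqref{eq:semi} identifies $\Theta_\chi$ with the restricted tensor product of the spaces $\W_k(\chi_v)$.
\item\label{G2} $\varphi^0(ag)=\delta_Q^{1/4}(a)\varphi^0(g)$ for $a=\diag(a_1I_k,a_2I_k)$ with $a_i\in\R_{>0}$.
\item\label{G3} If $0<\operatorname{rank}X<k$, then $\varphi^X$ is left invariant under the adelic points of the unipotent radical of a proper parabolic subgroup of $d(G_k)$. This radical is normal in the stabilizer of $X$.
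\item\label{G4} If $\varphi$ corresponds to $\otimes W_v$, then $\varphi^{U,\psi}=\prod_v\Sh_{W_v}$. This function is left invariant under $\SL_k(\A)^\triangle$.
\end{enumerate}
The first two follow from the formula for the constant term, which along $P_k$ lies in $\delta_{P_k}^{1/4}\Pi_\chi$. See \cite[Theorem~4.8]{FK} if $\chi$ is a square. Otherwise $\Pi_\chi$ is cuspidal; see \cite[Propositions~2.45 and 2.55]{Ta}. For $\chi=1$ the last two are Proposition~4.6, Lemma~4.19 and Theorem~4.22 of \cite{FK}. The only property of the representation used in proving these assertions is the vanishing of certain twisted Jacquet modules at a single finite place, due to Kaplan \cite{Ka}. Since $\chi_v$ is a square for almost all $v$, they hold for every $\chi$.

Return to a local field. For $\xi=W\otimes\overline{W'}\in\Omega_k$ put $\Phi_\xi=\Sh_W\overline{\Sh_{W'}}$, a function on $G_{2k}$, and extend linearly and continuously.

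\begin{lemma}\label{lem:equiv}
$\Phi_\xi(uc^\triangle g)=\chi(\det c)\Phi_\xi(g)$ and $|\Sh_W(uc^\triangle g)|=|\Sh_W(g)|$ for $u\in U$, $c\in G_k$.
\end{lemma}
\begin{proof}
We can globalize $F$ and $\chi$, up to an unramified twist of $\chi$, and by Remark~\ref{rem:psi} also $\psi$. All the local functionals are nonzero, so \ref{G4} gives invariance under $\SL_k^\triangle$. For $t\in T_k$, moving $t^\triangle$ to the left in the integral $\Sh_W$ produces the Jacobian $\delta_{B_k}^{-1}(t)$ and the element $\diag(t_1,t_1,\dots,t_k,t_k)$. By \eqref{eq:weil}, that element acts by $\delta_{B_k}(t)\chi(\det t)$ times a number of modulus one which is independent of $\chi$.
\end{proof}

By uniqueness of the metaplectic Shalika functional of $\W_k(1)$ \cite[\S~4.2]{FK}, for $\chi=1$ the functions $\Sh_W$ and $\overline{\Sh_{W'}}$ are exactly those used in \cite[\S~5]{FK}.

\section{The local integral}\label{sec:integral}

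\subsection{Convergence}
Put $\phi_\xi(g)=|\det g|^{-k/2}\Phi_\xi(d(g))$ for $g\in G_k$. Taking tensor products defines $\phi_\zeta(m_1,m_2)$ for $\zeta\in\Omega_{k_1}\otimes\Omega_{k_2}$. These definitions, and the next lemma, apply equally when $W'$ is taken from $\W_k(\chi)$.

\begin{lemma}\label{lem:plancherel}
For $m=\diag(m_1,m_2)\in M_{k_1,k_2}$,
\[
\delta_{P_{k_1,k_2}}^{-1/2}(m)\int_{U_{k_1,k_2}}\phi_\xi(nm)\,dn=\int\phi_{\jj\xi(w'n_{23}(v))}(m_1,m_2)\,dv .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:fourier} and the Plancherel formula,
\[
\int\Phi_\xi(d(nm))\,dn=\int\big(\Sh^\flat_W\overline{\Sh^\flat_{W'}}\big)(w'n_{23}(v)d(m))\,dv .
\]
Moving $d(m)$ to the left turns it into $\diag(m_1,I_{k_1},m_2,I_{k_2})$, with Jacobian $|\det m_2|^{k_1}$. On this element $\delta^{1/2}_{P_{2k_1,2k_2}}$ equals $|\det m_1|^{k_2}|\det m_2|^{-k_1}$. The product of these two factors with $\delta^{-1/2}_{P_{k_1,k_2}}(m)|\det m|^{-k/2}$ is $|\det m_1|^{-k_1/2}|\det m_2|^{-k_2/2}$, as required.
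\end{proof}

\begin{lemma}\label{lem:conv}
Let $\nu\in\R_{>0}^k$, and let $\Xi_\nu$ be the spherical function of $|\cdot|^{\nu_1}\times\dots\times|\cdot|^{\nu_k}$. Then
\[
\int_{G_k}|\Sh_W(d(g))|^2\,\Xi_\nu(g)\,|\det g|^{-k/2}\,dg<\infty .
\]
For normalized unramified data the value is
$\prod_i\zeta_F(2\nu_i)\prod_{i<j}\zeta_F(\nu_i+\nu_j)/\zeta_F(\nu_i+\nu_j+1)$.
\end{lemma}
\begin{proof}
By the Iwasawa decomposition and Lemma~\ref{lem:equiv}, the integral is an average, over the translates of $W$ by $K_k\times K_k$, of
\[
\int_{T_k}\delta_{B_k}^{-1/2}(t)\prod_i|t_i|^{\nu_i}\int_{N_k}\phi_{W\otimes\overline W}(nt)\,dn\,dt .
\]
The integrand is nonnegative. Iterating Lemma~\ref{lem:plancherel} turns this into $\int_{V_k}f_\nu(w_kv)\,dv$, where, with $t^\natural=\diag(t_1,1,\dots,t_k,1)$,
\[
f_\nu(h)=\int_{T_k}\delta_{P_k}^{-1/2}(t^\natural)\,|W(t^\natural h)|^2\prod_i|t_i|^{\nu_i-1/2}\,dt .
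\]
By \eqref{eq:weil} this converges, to a continuous section of
$|\cdot|^{-\nu_1}\times|\cdot|^{\nu_1}\times\dots\times|\cdot|^{-\nu_k}\times|\cdot|^{\nu_k}$.
The integral over $V_k$ is the intertwining integral which moves $|\cdot|^{\nu_i}$ past $|\cdot|^{-\nu_j}$ for all $i<j$. It converges because $\nu_i+\nu_j>0$. In the unramified case $f_\nu(1)=\prod\zeta_F(2\nu_i)$, and the Gindikin--Karpelevich formula applies.
\end{proof}

Translating $W$ by $u(x)$ multiplies $\Sh_W(d(g))$ by $\psi(\tr gx)$. As in \cite[Claims~3.2 and 3.3]{FK}, this has two consequences. First, if $\|g\|$ is the largest absolute value of an entry of $g$, there is a fixed $N$ such that
\begin{equation}\label{eq:bound}
|\Sh_W(d(g))|\leq C_{W,l}\,|\det g|^{-N}(1+\|g\|)^{-l}\qquad\text{for all }l .
\end{equation}
In the Archimedean case this follows from moderate growth by differentiating in $x$, and $C_{W,l}$ is a continuous seminorm. In the $p$-adic case the left side has bounded support and is bi-invariant under an open subgroup, so it follows from Lemma~\ref{lem:conv}. Second, integration over $U$ multiplies $\Sh_W(d(g))$ by an arbitrary Schwartz function. Hence the $\phi_\xi$ include all of $C_c^\infty(G_k)$.

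Let $\pi$ be a representation of $G_k$ of finite length. Define
\[
Z_{\pi_s}\xi(h)=\int_{G_k}\phi_{h\xi}(g)\,\pi_s(g)\,dg,\qquad\xi\in\Omega_k,\ h\in G_{2k}.
\]
The matrix coefficients of $Z_{\pi_s}\xi(1)$ are the local zeta integrals
\[
Z(f,\xi,s)=\int_{G_k}f(g)\Phi_\xi(d(g))|\det g|^{s-k/2}\,dg .
\]
They converge for $\Re s\gg0$ by \eqref{eq:bound}. If $\pi$ is tempered they converge for $\Re s>0$, by Lemma~\ref{lem:conv}, the Cauchy--Schwarz inequality and the bound $|f|\ll\Xi_0$ (see \cite{Su} for smooth vectors).

By Lemma~\ref{lem:equiv},
\[
Z_\pi\xi(u\diag(a,b)h)=\delta_Q^{1/2}(\diag(a,b))\,\chi(\det b)\,\pi(b)\,Z_\pi\xi(h)\,\pi(a)^{-1}.
\]
Since $\Omega_k$ is smooth, the operator $Z_\pi\xi(h)$ therefore lies in $\pi^\vee\otimes\pi$; over Archimedean fields one uses the Dixmier--Malliavin theorem. We obtain, in the range of convergence, a holomorphic family of equivariant maps
\[
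Z_\pi:\Omega_k\longrightarrow\pi^\vee\times\chi\pi .
\]
If $\pi$ is a subquotient of $\Pi$, the operators $Z_\Pi\xi(h)$ preserve all subrepresentations and induce $Z_\pi\xi(h)$.

\subsection{Multiplicativity}
Identify $(\pi_1\times\pi_2)^\vee$ with $\pi_1^\vee\times\pi_2^\vee$ using the quotient of the chosen Haar measures.

\begin{proposition}\label{prop:mult}
Let $\pi_i$ be a representation of $G_{k_i}$ of finite length, twisted far enough to the right. Then
\[
Z_{\pi_1\times\pi_2}=(1\times\M_{\chi\pi_1,\pi_2^\vee}\times1)\circ(Z_{\pi_1}\times Z_{\pi_2})\circ\jj .
\]
\end{proposition}
\begin{proof}
Both sides are equivariant maps into $\pi_1^\vee\times\pi_2^\vee\times\chi\pi_1\times\chi\pi_2$. So it suffices to compare their values at the identity, for $\xi=W\otimes\overline{W'}$. On the left, this is the value at $(1,1)$ of the integral kernel of $(\pi_1\times\pi_2)(\phi_\xi)$, namely
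\[
\int_{M_{k_1,k_2}}\delta^{-1/2}_{P_{k_1,k_2}}(m)\int_{U_{k_1,k_2}}\phi_\xi(nm)\,dn\ \pi_1(m_1)\otimes\pi_2(m_2)\,dm .
\]
It converges absolutely by \eqref{eq:bound}. Apply Lemma~\ref{lem:plancherel} and exchange the integrals over $m$ and $v$. The exchange is justified by the Cauchy--Schwarz inequality and the same lemma for $W\otimes\overline W$ and $W'\otimes\overline{W'}$. We get $\int\big((Z_{\pi_1}\times Z_{\pi_2})\jj\xi\big)(w'n_{23}(v))\,dv$, which is the value of the right side.
\end{proof}

For unramified $\pi=\mu_1\times\dots\times\mu_k$ and normalized unramified data, the Gindikin--Karpelevich formula now gives
\begin{equation}\label{eq:unram}
Z(f,\xi,s)=\prod_iL(2s,\chi\mu_i^2)\prod_{i<j}\frac{L(2s,\chi\mu_i\mu_j)}{L(2s+1,\chi\mu_i\mu_j)}=\frac{L_+(2s,\pi)}{L_-(2s+1,\pi)} .
\end{equation}
For $\chi=1$ this is the formula obtained in \cite{FK} from an identity of Macdonald.

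\subsection{Cuspidal representations}

\begin{lemma}\label{lem:rankone}
Let $k=1$, let $\mu$ be a character of $G_1$, and put $\eta=\chi\mu^2$. Then $L(0,\eta)^{-1}Z_\mu$ is entire, and
$Z_{\mu^*}=\mu(-1)\eta(4)\gamma(0,\eta,\psi)\,\M_{\mu^{-1},\chi\mu}Z_\mu$.
\end{lemma}
\begin{proof}
Splitting $F^*$ into square classes gives, up to a constant depending only on measures,
\begin{equation}\label{eq:classes}
Z_\mu\xi(h)=\sum_{c\in F^*/F^{*2}}\mu(c)|c|^{-1/2}Y_\eta(d(c)h),
\end{equation}
where $Y_\eta(h)=\int\Phi_\xi(\diag(t,t^{-1})h)\eta(t)|t|^{-1}d^*t$.

By \eqref{eq:weil}, $\Phi_\xi(h)=(r_\psi\otimes\overline{r_\psi})(h)\vartheta(1,1)$ on $\SL_2$, for a Schwartz function $\vartheta(a,b)$ which is even in $b$. Put $\vartheta_1(a+b,a-b)=\vartheta(a,b)$, so that $\vartheta_1$ is symmetric. Then
\[
Y_\eta(1)=\int\vartheta(t,t)\eta(t)\,d^*t=\eta(2)^{-1}\int\vartheta_1(0,t)\eta(t)\,d^*t
\]
is a Tate integral, which proves the first assertion.

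On $\Psi(x,y)=\int\vartheta_1(x,t)\psi(ty)\,dt$ the group $\SL_2$ acts by right translation \cite[Proposition~1.6]{JL}. So Tate's functional equation gives
\[
\eta(2)\gamma(0,\eta,\psi)Y_\eta(h)=\int\Psi((0,y)h)\,\eta(y)^{-1}|y|\,d^*y,\qquad h\in\SL_2 .
\]
Let $w=\left(\begin{smallmatrix}&-1\\1&\end{smallmatrix}\right)$. Since $(0,y)wu(x)=(y,yx)$, integration over $x$ yields, in the range of convergence,
\begin{equation}\label{eq:Y}
\eta(2)\gamma(0,\eta,\psi)\int Y_\eta(wu(x))\,dx=\int\vartheta_1(y,0)\eta(y)^{-1}d^*y=\eta(2)^{-1}Y_{\eta^{-1}}(1).
\end{equation}
This holds for every translate of $\xi$. The permutation matrix is $d(-1)w$, and $d(c)wu(x)=c\,wu(x/c)d(1/c)$. Hence \eqref{eq:classes} gives
\[
\M Z_\mu\xi(1)=\mu(-1)\sum_c\mu^*(1/c)\,|1/c|^{-1/2}\int Y_\eta(wu(x)d(1/c))\,dx .
\]
Now apply \eqref{eq:Y}, and then \eqref{eq:classes} for $\mu^*$, noting that $\chi(\mu^*)^2=\eta^{-1}$.
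\end{proof}

\begin{lemma}\label{lem:sc}
If $\sigma$ is unitary and supercuspidal, then $Z_{\sigma_s}$ is rational in $q^{-s}$ and its poles are imaginary.
\end{lemma}
\begin{proof}
Let $y=d(\varpi^2I_k)$. On the Jacquet module $(\W_k)_U$, which has finite length, the eigenvalues of $y$ have absolute value $\delta_Q^{1/4}(y)$. If $\chi$ is a square, see \cite[Theorem~4.5]{FK}. Otherwise $\Pi_\chi$ is supercuspidal, and the Jacquet module along $P_k$ is $\delta_{P_k}^{1/4}\Pi_\chi$ \cite[Proposition~2.36]{Ta}.

If $W$ has zero image in $(\W_k)_U$, then $\Sh_W(d(g))$ vanishes for $g$ near the zero matrix. Hence there is a polynomial $p$, whose roots have absolute value $\delta_Q^{1/2}(y)$, such that $\phi_{p(y)\xi}$ vanishes near zero. This function has bounded support, and $f$ is compactly supported modulo the center. So
\[
Z(f,p(y)\xi,s)=p\big(\delta_Q^{1/2}(y)\omega_\sigma(\varpi)^{-2}q^{2ks}\big)\,Z(f,\xi,s)
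\]
is a Laurent polynomial in $q^{-s}$.
\end{proof}

\begin{corollary}\label{cor:mero}
If $\pi$ is irreducible or of Whittaker type, then $Z_\pi$ has a meromorphic continuation, rational in the $p$-adic case. The order of $Z_{\pi_s}$ at any $s$ is at most $0$.
\end{corollary}
\begin{proof}
Such a $\pi$ is a subquotient of a product of cuspidal representations. Apply the last two lemmas and Proposition~\ref{prop:mult}. For the order, use $\phi_\xi\in C_c^\infty(G_k)$.
\end{proof}

\section{Functional equations}\label{sec:FE}

\subsection{Global theory}
Let $F$ be a number field and keep the notation of the introduction. Thus $\omega_\pi$ and $\chi$ are trivial on $\R_{>0}$, and $\varphi,\varphi'$ are $K$-finite. Define the section $Z_{\pi_s}$ as in \S~\ref{sec:integral}, with $\Phi=\varphi^{U,\psi}\overline{\varphi'^{\,U,\psi}}$.

\begin{theorem}\label{thm:global}
\begin{enumerate}[leftmargin=*]
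\item The integral converges absolutely for $\Re s\gg0$. For factorizable data and a large finite set of places $S$,
\[
Z(f,\varphi,\varphi',s)=\frac{L^S_+(2s,\pi)}{L^S_-(2s+1,\pi)}\prod_{v\in S}Z(f_v,\xi_v,s).
\]
\item It is meromorphic, and $Z_{\pi^*_{-s}}=\M_{\pi^\vee_{-s},\chi\pi_s}Z_{\pi_s}$.
\item In $\Re s\geq0$ it has at most simple poles at $0$ and $1/2$, and no others.
\end{enumerate}
\end{theorem}
\begin{proof}
The function $f$ is bounded, and $|\det|^r=\Xi_\nu$ for $\nu_i=r+(k+1)/2-i$. So (1) follows from \ref{G4}, Lemma~\ref{lem:conv} and \eqref{eq:unram}.

Write $G=\GL_{2k}$, and put $t(g)=|\det a/\det b|$ for $g\in U(\A)\diag(a,b)K$. Let $\rho$ be a $K$-finite vector of $\pi\times\pi^*$, viewed as a function on $G(\A)$, and put $\rho_s=t^s\rho$. Let $E(\rho,s)$ be its Eisenstein series and write $\M'(s)=\M_{\pi_s,\pi^*_{-s}}$. For a measure which does not depend on $\pi$, the Iwasawa decomposition and Lemma~\ref{lem:equiv} give
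\[
J(\rho,s):=\int_{\R_{>0}G_k(F)^\triangle U(\A)\backslash G(\A)}\rho_s(g)\Phi(g)\,dg=\langle\rho_s,Z_{\pi_s}\rangle .
\]
Split $J=J_{\leq T}+J_{>T}$ according to the size of $t(g)$, with $T$ large. The part $J_{>T}$ converges absolutely for $\Re s\gg0$, hence for all $s$, and is entire. We use the same notation with $\pi^*$ in place of $\pi$. Let $\Lambda^T$ be Arthur's truncation at height $t=T$.

\begin{claim}\label{claim:unfold}
There are linear forms $\alpha$ on $\pi\times\pi^*$ and on $\pi^*\times\pi$, given by one formula independent of $s$, such that for $\Re s\gg0$,
\begin{equation}\label{eq:unfold}
\begin{aligned}
J(\rho,s)={}&\int_{\R_{>0}G(F)\backslash G(\A)}\Lambda^TE(\rho,s)\,\varphi\overline{\varphi'}\,dg
+J_{>T}(\rho,s)+J_{>T}(\M'(s)\rho,-s)\\
&-\frac{T^s}{s}\alpha(\rho)+\frac{T^{-s}}{s}\alpha(\M'(s)\rho).
\end{aligned}
\end{equation}
\end{claim}

Assume the claim. The truncated series is rapidly decreasing, locally uniformly in $s$ away from its poles \cite{Ar}, and $\M'(s)\rho$ stays in a finite-dimensional space. So the right side of \eqref{eq:unfold} is meromorphic. By the functional equations of $E$ and $\M'$, it is unchanged when $(\pi,\rho,s)$ is replaced by $(\pi^*,\M'(s)\rho,-s)$. Thus
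\[
\langle\rho_s,Z_{\pi_s}\rangle=\langle\M'(s)\rho_s,Z_{\pi^*_{-s}}\rangle .
\]
The section $Z_{\pi_s}$ also stays in a finite-dimensional space, and the transpose of $\M'(s)$ is the inverse of $\M_{\pi^\vee_{-s},\chi\pi_s}$. This proves (2). In $\Re s\geq0$, both $E(\rho,s)$ and $\M'(s)$ are holomorphic except for at most a simple pole at $1/2$ \cite{MW}. So (3) also follows from \eqref{eq:unfold}.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:unfold}]
This is the computation of \cite[Proposition~6.5]{FK}, for general $\pi$ and $\chi$. The truncated series is the sum over $Q(F)\backslash G(F)$ of the translates of
\[
\rho_s\mathbf 1_{t\leq T}-\M'(s)\rho_s\,\mathbf 1_{t>T}.
\]
Unfold the sum. For $\Re s\gg0$ the result converges absolutely, even with $|\varphi|^2+|\varphi'|^2$ in place of $\varphi\overline{\varphi'}$. Indeed cusp forms decrease rapidly, and the powers $t^{\pm s}$ compensate for the moderate growth of $\varphi$ and $\varphi'$.

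By Parseval's identity, the constant term of $\varphi\overline{\varphi'}$ along $U$ is $\sum_X\varphi^X\overline{\varphi'^X}$, and by the preceding remark we may integrate term by term. The orbits of $M_{k,k}(F)$ on the matrices $X$ are given by the rank. Ranks strictly between $0$ and $k$ contribute zero, by \ref{G3} and the cuspidality of $\pi$ and $\pi^*$. Rank $k$ contributes $J_{\leq T}(\rho,s)-J_{>T}(\M'(s)\rho,-s)$.

In rank zero the modulus characters cancel, by \ref{G2}. The integrals over $t$ are then $\int_0^Tt^{s-1}dt=T^s/s$ and $\int_T^\infty t^{-s-1}dt=T^{-s}/s$. The contribution is $T^s\alpha(\rho)/s-T^{-s}\alpha(\M'(s)\rho)/s$, where $\alpha(\rho)$ is the integral of $\rho\,\varphi^0\overline{\varphi'^{\,0}}$ over the locus $t=1$. Adding the terms gives \eqref{eq:unfold}.
\end{proof}

\subsection{Local theory}
Let $F$ be local again, and put $C(\pi)=\omega_\pi(-16)\chi(4)^k\gamma_+(0,\pi)/\gamma_-(1,\pi)$.

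\begin{theorem}\label{thm:localFE}
If $\pi$ is irreducible or of Whittaker type, then
\begin{equation}\label{eq:FE}
Z_{\pi^*}=C(\pi)\,\M_{\pi^\vee,\chi\pi}Z_\pi .
\end{equation}
\end{theorem}

We first put \eqref{eq:FE} in a symmetric form. For $\pi$ of Whittaker type let
\[
\Zh_\pi=\omega_\pi(4)\chi(2)^k\gamma_+(0,\pi)\,Z_\pi,\qquad\epsilon_k=\chi(-1)^{k(k+1)/2}.
\]
We have
\begin{gather*}
\gamma(0,\pi^\vee\times\pi^*,\psi)=\gamma_+(0,\pi^*)\gamma_-(0,\pi^*),\\
\gamma_-(0,\pi^*)\gamma_-(1,\pi)=\omega_\pi(-1)^{k-1}\chi(-1)^{k(k-1)/2}.
\end{gather*}
Therefore \eqref{eq:FE} is equivalent to
\begin{equation}\label{eq:FEsym}
R_{\pi^\vee,\chi\pi}\Zh_\pi=\epsilon_k\Zh_{\pi^*}.
\end{equation}
Proposition~\ref{prop:mult} becomes
\begin{equation}\label{eq:multsym}
\Zh_{\pi_1\times\pi_2}=\omega_{\pi_2}(-1)^{k_1}(1\times R_{\chi\pi_1,\pi_2^\vee}\times1)(\Zh_{\pi_1}\times\Zh_{\pi_2})\,\jj .
\end{equation}

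\begin{lemma}\label{lem:reduce}
Equation~\eqref{eq:FE} for $\pi$ follows from the same equation for the cuspidal representations from which $\pi$ is built as in \S~\ref{ss:whittaker}. In particular it holds if $F$ is Archimedean or $\pi$ is unramified.
\end{lemma}
\begin{proof}
Suppose \eqref{eq:FEsym} holds for $\pi_1$ and $\pi_2$, and let $\pi=\pi_1\times\pi_2$. Then
\[
R_{\pi^\vee,\chi\pi}=(1\times R_{\pi_1^\vee,\chi\pi_2}\times1)(R_{\pi_1^\vee,\chi\pi_1}\times R_{\pi_2^\vee,\chi\pi_2})(1\times R_{\pi_2^\vee,\chi\pi_1}\times1).
\]
By \eqref{eq:R}, the last factor cancels the operator in \eqref{eq:multsym}. Using \eqref{eq:multsym} for $\pi_1^*\times\pi_2^*$ we find
\[
R_{\pi^\vee,\chi\pi}\Zh_\pi=\epsilon_{k_1}\epsilon_{k_2}\chi(-1)^{k_1k_2}\Zh_{\pi^*}=\epsilon_k\Zh_{\pi^*}.
\]
The operator $\M$ is functorial in the inducing representation of $M_{k,k}$. So \eqref{eq:FE} passes to any subquotient with the same $\gamma$-factors, and \S\S~\ref{ss:whittaker} and \ref{ss:factors} complete the reduction. The last assertion follows from Lemma~\ref{lem:rankone}.
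\end{proof}

The next proposition completes the proof of Theorem~\ref{thm:localFE}.

\begin{proposition}\label{prop:cuspidal}
Let $\sigma$ be cuspidal. Then \eqref{eq:FE} holds for $\sigma$. If $e(\sigma)<1/2$, then $\Zh_\sigma$ is holomorphic at $\sigma$.
\end{proposition}
\begin{proof}
For $k=1$ both statements follow from Lemma~\ref{lem:rankone}. So we consider the twists $\sigma_s$ of a unitary supercuspidal $\sigma$.

Replace $\psi$ by $\psi(a\,\cdot)$ with $a\in F^{*2}$. By Remark~\ref{rem:psi}, this multiplies $Z_\pi$ by $\omega_\pi(a)^{-1}$ times a constant independent of $\pi$. It multiplies $C(\pi)$ by $\omega_\pi(a)^2\chi(a)^k|a|^{-k^2/2}$, and $\M$ by $|a|^{k^2/2}$. Hence \eqref{eq:FE} is unaffected, and we may take $\psi$ to be a component of a global character.

Choose a number field with a single place $v_0$ above $p$, and with completion $F$ there. Extend $\chi$ to a unitary Hecke character, and $\omega_\sigma$ to one which is unramified at the other finite places. There is a unitary cuspidal automorphic $\pi$ with $\pi_{v_0}=\sigma$ which is unramified at all other finite places (\cite[Theorem~4.1]{PSP}; cf.\ \cite[Proposition~5.1]{Sh90}). After unitary unramified twists, $\omega_\pi$ and $\chi$ are trivial on $\R_{>0}$. For large $S$ we have \cite{Sh90}
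\begin{equation}\label{eq:LS}
L^S_\pm(z,\pi)=L^S_\pm(1-z,\pi^*)\prod_{v\in S}\gamma_\pm(z,\pi_v).
\end{equation}
Theorem~\ref{thm:global} and the Gindikin--Karpelevich formula give
\[
\bigotimes_{v\in S}Z_{\pi^*_{v,-s}}=\frac{L_+^S(2s,\pi)\,L_-^S(-2s,\pi^*)}{L_+^S(1-2s,\pi^*)\,L_-^S(2s+1,\pi)}\bigotimes_{v\in S}\M_v(s)Z_{\pi_{v,s}} .
\]
By \eqref{eq:LS} and the product formula, the scalar is $\prod_{v\in S}C(\pi_{v,s})$. The factors at $v\neq v_0$ are nonzero and cancel by Lemma~\ref{lem:reduce}. What remains is \eqref{eq:FE} for $\sigma$.

The poles of $\gamma_+(2s,\sigma)$ have real part $1/2$. By Lemma~\ref{lem:sc}, it remains to exclude a pole of $\gamma_+(2s,\sigma)Z(f,\xi,s)$ at an imaginary $s_0$. Such a pole would recur at $s_l=s_0+2\pi il/\log q$ for every integer $l$. By \eqref{eq:LS}, the global integral equals
\[
\frac{L_+^S(1-2s,\pi^*)}{L_-^S(1+2s,\pi)}\prod_{v\in S}\gamma_+(2s,\pi_v)Z(f_v,\xi_v,s).
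\]
The functions $L^S_\pm$ have no zeros on $\Re z=1$ \cite{Sh97}, and their product is finite there for $z\neq1$ \cite{JS81}. So the quotient is finite and nonzero at $s_l$ for large $l$. For $v\neq v_0$, the factor $\gamma_+(2s,\pi_v)$ vanishes at only finitely many $s_l$; at finite places this is because $\log q_v/\log q$ is irrational. Fix a large $l$. By Corollary~\ref{cor:mero} and density, we can choose $K$-finite data at each $v\neq v_0$ whose integral has order at most $0$ at $s_l$. The global integral then has a pole at $s_l$, contrary to Theorem~\ref{thm:global}(3).
\end{proof}

\section{The greatest common divisor}\label{sec:gcd}

\subsection{A Bessel functional}
For $\pi$ of Whittaker type put $B_\pi=\lambda\circ\Zh_\pi$, a functional on $\Omega_k$. It is an analog of the relative Bessel distributions of \cite{FLO}. By \eqref{eq:R} and \eqref{eq:multsym}, for $\pi_i$ of Whittaker type,
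\begin{equation}\label{eq:B}
B_{\pi_1\times\dots\times\pi_r}=\pm\,\lambda\circ(\Zh_{\pi_1}\times\dots\times\Zh_{\pi_r})\circ\jj .
\end{equation}

\begin{proposition}\label{prop:B}
Let $\pi=\tau_1\times\dots\times\tau_r$.
\begin{enumerate}[leftmargin=*]
\item Replacing any $\tau_i$ by $\tau_i^*$ changes $B_\pi$ at most by a sign.
\item If $\Sigma$ is the generic constituent of $\pi$, then $B_{\pi_s}=cB_{\Sigma_s}$ with a constant $c\neq0$.
\item $B_\pi$ is entire, and $\Zh_\tau$ is holomorphic at every $\tau$ with $e(\tau)\leq0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (1) follows from \eqref{eq:B}, \eqref{eq:FEsym} and \eqref{eq:R}.

For (2), write $\Sigma=\pi'/\pi''$ with $\pi''\subset\pi'\subset\pi$, and let $\lambda,\lambda^\vee$ be the Whittaker functionals of $\pi,\pi^\vee$. The functional $\lambda$ vanishes on $\pi''$ but not on $\pi'$. Dually, $\lambda^\vee$ is a distribution vector of $\pi'$ with nonzero image in $\Sigma$. Hence
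\[
(\lambda^\vee\otimes\lambda)\big(Z_{\pi_s}\xi(h)\big)=\lambda\big(Z_{\pi_s}\xi(h)\lambda^\vee\big)
\]
is a fixed nonzero multiple of the same expression for $\Sigma$. This holds for $\Re s\gg0$, and so for all $s$. Now take the Jacquet integral over $U$, which converges for $\Re s\ll0$, and recall that $\pi$ and $\Sigma$ have the same $\gamma_+$.

For (3), first let all $\tau_i$ be cuspidal. By \eqref{eq:B} and Proposition~\ref{prop:cuspidal}, $B_\pi$ is holomorphic where all $e(\tau_i)<1/2$. By (1) it is entire. By (2), $B_\tau$ is then entire for every $\tau$. If $e(\tau)\leq0$, Claim~\ref{claim:order} applied to $\tau^\vee\times\chi\tau$ shows that $\Zh_\tau$ is holomorphic at $\tau$. For general $\pi$, use \eqref{eq:B} and (1) again.
\end{proof}

\begin{proposition}\label{prop:selfdual}
If $\Sigma$ is irreducible generic and $\Sigma\cong\Sigma^*$, then $B_\Sigma\neq0$ at $\Sigma$.
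\end{proposition}
\begin{proof}
We need the following symmetry, proved below.

\begin{claim}\label{claim:even}
If $\tau\cong\tau^*$, then $B_{\tau_s}$ is an even function of $s$.
\end{claim}

Suppose first that $\tau^*\times\tau$ is irreducible. We show that $B_\tau$ has order zero at $\tau$; by Claim~\ref{claim:order}, so does $\Zh_\tau$. By Proposition~\ref{prop:B}, the order is nonnegative and we may assume $e(\tau)\geq0$. By Claim~\ref{claim:order} and Corollary~\ref{cor:mero}, it is at most the order of $\gamma_+(2s,\tau)$ at $s=0$. The latter is at most $0$ unless $\tau\cong\tau^*$, and at most $1$ in that case. Claim~\ref{claim:even} excludes order $1$.

Now write $\Sigma=\tau_1\times\dots\times\tau_r$. The operation $*$ permutes the factors, and all $\tau_i\times\tau_j$ are irreducible. So each $\Zh_{\tau_i}$ is holomorphic and nonzero at $\tau_i$. Since $\xi\mapsto\jj\xi(1)$ has dense image, $(\Zh_{\tau_1}\times\dots\times\Zh_{\tau_r})\jj$ is nonzero. Its target is a product of representations $\chi\tau_i$, hence irreducible. Therefore \eqref{eq:B} is nonzero.
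\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:even}]
The representation $\tau$ is unitary, and $\omega_\tau^2\chi^k=1$ gives $\chi(-1)^k=1$. We compute the sign of its invariant form from the Whittaker model (cf.\ \cite{Pr}). Let $a=\diag((-1)^{k-1},\dots,-1,1)$. By \cite{Be,Ba},
\[
b(W_1,W_2)=\int_{N_{k-1}\backslash G_{k-1}}W_1(g)W_2(ag)\chi(\det g)\,dg
\]
is a nonzero invariant pairing between $\tau$ and $\chi\tau\cong\tau^\vee$. The substitution $g\mapsto ag$ shows that $b(W_2,W_1)=\chi(\det a)b(W_1,W_2)$. Here $\chi(\det a)=\chi(-1)^{k(k-1)/2}=\epsilon_k$. So an isomorphism $\iota:\tau^*\to\tau$ satisfies ${}^t\iota=\epsilon_k\iota$.

We have $Z_{\tau^*_s}\xi(h)=\iota^{-1}Z_{\tau_s}\xi(h)\iota$. In terms of tensors, the left side is the image of $Z_{\tau_s}\xi(h)$ under ${}^t\iota\otimes\iota^{-1}$. Taking $\lambda\circ\iota$ as the Whittaker functional of $\tau^\vee$, we get $B_{\tau^*_s}=\epsilon_kB_{\tau_s}$. On the other hand, \eqref{eq:FEsym} and \eqref{eq:R} give $B_{\tau_s}=\epsilon_kB_{\tau^*_{-s}}$.
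\end{proof}

\subsection{Generic representations}
Put $Z^\circ_\pi=L_+(0,\pi)^{-1}Z_\pi$. Up to a holomorphic unit,
\begin{equation}\label{eq:unit}
\Zh_\pi=L_+(1,\pi^*)\,Z^\circ_\pi .
\end{equation}
By Proposition~\ref{prop:mult} and \eqref{eq:Lmult}, for $\pi_1$ of Whittaker type,
\begin{equation}\label{eq:multcirc}
Z^\circ_{\pi_1\times\tau}=(1\times\M^\circ_{\chi\pi_1,\tau^\vee}\times1)(Z^\circ_{\pi_1}\times Z^\circ_\tau)\,\jj .
\end{equation}

\begin{theorem}\label{thm:gcd}
Let $\pi$ be an irreducible representation of $G_k$.
\begin{enumerate}[leftmargin=*]
\item The quotients $Z(f,\xi,s)/L_+(2s,\pi)$ are entire.
\item If $\pi$ is generic, then for each $s_0\in\C$ one of them is nonzero at $s_0$.
\item If $\pi$ is generic and $F$ is $p$-adic, the integrals span $L_+(2s,\pi)\,\C[q^{-s},q^s]$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $e(\tau)>0$, then $Z^\circ_\tau$ is holomorphic at $\tau$ because the integral converges. If $e(\tau)\leq0$, it is holomorphic by \eqref{eq:unit} and Proposition~\ref{prop:B}(3). By \eqref{eq:multcirc}, Lemma~\ref{lem:M} and induction, $Z^\circ$ is entire on representations of Whittaker type. Passing to the Langlands quotient proves (1).

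For (2) we twist so that $s_0=0$, and write $\pi=\tau_1\times\dots\times\tau_r$. Suppose first that all $e(\tau_i)\leq0$. Then $L_+(1,\pi^*)$ is finite. If $Z^\circ_\pi$ vanished at $\pi$, then so would $\Zh_\pi$, and \eqref{eq:B} would give $B_{\pi\times\pi}=0$. Let $\Sigma$ be the generic constituent of $\pi^*\times\pi$. Then $\Sigma^*$ is the generic constituent of $\pi\times\pi^*$, so $\Sigma^*\cong\Sigma$. By Propositions~\ref{prop:B} and \ref{prop:selfdual},
\[
B_{\pi\times\pi}=\pm B_{\pi^*\times\pi}=\pm c\,B_\Sigma\neq0,
\]
a contradiction.

The factors of $\pi$ may be reordered, and its partial products are irreducible. Moreover $Z^\circ_\tau\neq0$ for $e(\tau)>0$, by Corollary~\ref{cor:mero}. So the general case of (2) follows by induction from the next claim.

\begin{claim}\label{claim:add}
Let $\pi_1$ be irreducible generic with $Z^\circ_{\pi_1}\neq0$, and let $e(\tau)>0$. Then $Z^\circ_{\pi_1\times\tau}\neq0$.
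\end{claim}

In the $p$-adic case, translating $f$ and $\xi$ shows that the span of the quotients in (1) is an ideal of $\C[q^{-s},q^s]$. It has no zeros by (2), and this proves (3).
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:add}]
Let $\pi_1,\tau$ be representations of $G_{k_1},G_{k_2}$. The factor $L_+(0,\tau)$ is finite. Put $T=(Z^\circ_{\pi_1}\times Z_\tau)\jj$, a map into $\pi_1^\vee\times\chi\pi_1\times\tau^\vee\times\chi\tau$. Then
\[
T\xi(w'n_{23}(v))=\int_{G_{k_2}}X_\xi(m,v)\otimes\tau(m)\,dm,
\]
where $X_\xi(m,v)$ is the image of $\jj\xi(w'n_{23}(v))$ under $\xi_1\otimes\xi_2\mapsto\phi_{\xi_2}(m)\,Z^\circ_{\pi_1}\xi_1(1)$. Choose $\xi=W\otimes\overline{W'}$ with $X_\xi(I_{k_2},0)\neq0$.

By \eqref{eq:multiplier}, translating $W$ alone by $n_{34}(y)n_{24}(z)$ multiplies $X_\xi(m,v)$ by $\psi(\tr m(vy+z))$. The multiplier does not involve $m_1$, so this persists under continuation in $\pi_1$. Integrating over $y$ and $z$, we can multiply $X_\xi$ by any Schwartz function of $(mv,m)$. In particular we can multiply it by any compactly supported smooth function $\beta(m,v)$ on $G_{k_2}\times F_{k_2\times k_1}$. Call the resulting vector $\xi_\beta$.

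For $\beta$ concentrated near $(I_{k_2},0)$ we have $T\xi_\beta(w')\neq0$. Restrict $T\xi_\beta$ to the middle block $G_{k_1+k_2}$, remove the modulus character, and apply suitable functionals on $\pi_1^\vee$ and $\chi\tau$. We obtain $0\neq f_0\in\chi\pi_1\times\tau^\vee$, compactly supported in the open cell with coordinate $v$. Multiplying $\beta$ by functions of $v$, we obtain in the same way $\alpha f_0$ for every smooth $\alpha$ on the Grassmannian. By Lemmas~\ref{lem:cutoff} and \ref{lem:M}, the operator $\M^\circ_{\chi\pi_1,\tau^\vee}$ does not annihilate all of these. Hence \eqref{eq:multcirc} is nonzero.
\end{proof}

\subsection{A non-generic example}

\begin{proposition}\label{prop:example}
Let $F$ be $p$-adic, $\chi=1$, and let $\pi$ be the trivial representation of $G_2$. Then $(1-q^{1-2s})(1-q^{-4s})Z(f,\xi,s)$ is always entire. In particular no integral has a pole at $s=-1/2$, although $L_+(2s,\pi)=\zeta_F(2s-1)\zeta_F(2s)\zeta_F(2s+1)$ has one.
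\end{proposition}
\begin{proof}
We may take $f=1$ and $\xi$ invariant under $K_2\times K_2$. Put $t_{a,b}=\diag(\varpi^{a+b},\varpi^b,1,1)$ for $a\geq0$, and $c(a,b)=\Phi_\xi(t_{a,b})$. This vanishes for $b\ll0$. By the Cartan decomposition,
\[
Z(f,\xi,s)=\sum_{a\geq0}\sum_b\operatorname{vol}_a\,c(a,b)\,q^{-(a+2b)(s-1)},
\]
where $\operatorname{vol}_0=1$ and $\operatorname{vol}_a=(1+q^{-1})q^a$ for $a>0$.

Suppose $W$ has zero image in the Jacquet module along $U_{2,2}$. Then $\Sh_W(t_{a,b})=0$ for $b\gg0$, uniformly in $a$. Suppose instead that its image along $U_{1,3}$ is zero. Then $\Sh_W(t_{a,b})=0$ for $a\gg0$, uniformly for $b$ bounded below. For the root subgroups in $U$ this follows from the Shalika character. For the remaining one it follows from smoothness and the identity
\[
\Sh_W(t_{a,b}(I+xE_{12}))=\Sh_W(t_{a,b}(I-\varpi^axE_{34})),
\]
which is a consequence of $\SL_2^\triangle$-invariance.

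The elements $t_{2,0}$ and $t_{0,2}$ act on the Jacquet modules along $U_{1,3}$ and $U_{2,2}$ by $\delta_{P_{1,3}}^{1/4}$ and $\delta_{P_{2,2}}^{1/4}$ respectively \cite[Theorem~4.5]{FK}. Hence $c(a+2,b)=q^{-3}c(a,b)$ for $a\gg0$, and $c(a,b+2)=q^{-4}c(a,b)$ for $b\gg0$. The sum is thus a finite combination of products of geometric series with ratios $q^{1-2s}$ and $q^{-4s}$.
\end{proof}

\begin{remark}
The example also rules out a functional equation of the literal Godement--Jacquet form. There is no transform $\xi\mapsto\widehat\xi$ on $\Omega_2$ such that
\[
Z(f^\vee,\widehat\xi,1/2-s)=\gamma_+(2s,\pi)Z(f,\xi,s),\qquad f^\vee(g)=f(g^{-1}),
\]
for all irreducible $\pi$. Indeed, for trivial $\pi$ and $Z(f,\xi,s)=1$, the right side has a pole at $s=1$ and the left side does not.
\end{remark}

\section{The co-period}\label{sec:coperiod}

Let $F$ be a number field and let $\pi$, $\chi$ be as in Theorem~\ref{thm:global}.

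\begin{corollary}\label{cor:coperiod}
\begin{enumerate}[leftmargin=*]
\item At every place there is a neighborhood of $s=1/2$ on which all the local integrals are holomorphic.
\item The global integral has a pole at $1/2$ for some data if and only if $L^S(z,\pi,\Sym^2\otimes\chi)$ has a pole at $z=1$.
\item Let $\chi=1$, and let $\pi$ be self-dual with trivial central character. Then \cite[Theorem~6.2]{FK} holds unconditionally. In the notation used there, the co-period of the residual Eisenstein series is
\[
CP(E_{1/2}(\,\cdot\,;\rho),\varphi,\varphi')=\int_K\mathrm{Res}_{s=1/2}\,Z(f_{\kappa\rho},\kappa\varphi,\kappa\varphi',s)\,d\kappa .
\]
\end{enumerate}
\end{corollary}
\begin{proof}
Each $\pi_v$ is unitary and generic, so $\pi_v=\tau_1\times\dots\times\tau_r$ with $|e(\tau_i)|<1/2$ \cite{Tad,Vo}. Hence $L_+(2s,\pi_v)$ is holomorphic near $s=1/2$, and (1) follows from Theorem~\ref{thm:gcd}(1). The Euler product $L_-^S(z,\pi)$ converges absolutely near $z=2$ \cite{LRS}. So (2) follows from (1), Theorem~\ref{thm:global}(1) and Corollary~\ref{cor:mero}. Finally, (1) at the Archimedean places is \cite[Assumption~5.5]{FK}, the one additional hypothesis of the theorem cited in (3).
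\end{proof}

\end{document}
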